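\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\TV}{\mathrm{TV}}

\title{Local asymptotic normality for the $\Phi^4_3$ measure\\ observed in white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One realization of the $\Phi^4_3$ field on the unit torus is observed in Gaussian white noise of level $\eps$. We prove local asymptotic normality (LAN) as $\eps\to0$, jointly in the amplitude of the field and in the coupling constant, at every value of the coupling. The optimal rates are $\eps^{3/2}$ and $\eps^{1/2}$, the Fisher information has a closed form, and explicit estimators attain the resulting bounds. The obstacle is that the likelihood is not explicit and the free field cannot serve as a reference measure. We overcome it by deducing from the infrared bound that the true law is close in total variation to a diffusion given by third order perturbation theory. In particular, the known singularity of $\Phi^4_3$ with respect to the free field is sharpened to an exact detection boundary.
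\end{abstract}

\section{Introduction}

The $\Phi^4_3$ measure is the basic interacting Euclidean field theory in three dimensions. It has been constructed by phase cell expansions, renormalization group methods, correlation inequalities, stochastic quantization and stochastic control \cite{GJ,FO,Ben,BFS,Hai,GH,BG20}. On the torus $\T^3=(\R/\Z)^3$ it is formally given by
\begin{equation}\label{formal}
\nu_{\lambda,m}(d\ph)\propto\exp\Big(-\int_{\T^3}\Big(\frac12|\nabla\ph|^2+\frac{m-\infty}{2}\,\ph^2+\frac\lambda4\,\ph^4\Big)dx\Big)\,d\ph ,
\end{equation}
where $\lambda$ is the coupling constant, $m$ is the mass parameter and $\infty$ stands for a divergent counterterm. Its samples are random distributions.

We ask how accurately the parameters can be recovered from a single sample seen at finite resolution. The observation is
\begin{equation}\label{model}
Y=\sigma\ph+\eps\xi,\qquad \ph\sim\nu_{\lambda,m},
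\end{equation}
where $\xi$ is an independent white noise, $\eps$ is known and $\theta=(\sigma,\lambda,m)$ is unknown. The noise hides the frequencies above $\sigma/\eps$. We let $\eps\to0$ while the volume stays fixed. A family $(P^\eps_\theta)$ is locally asymptotically normal if, for suitable rate matrices $r_\eps$,
\[
\log\frac{dP^\eps_{\theta+r_\eps h}}{dP^\eps_\theta}=h^\top\Gamma_\eps-\frac12h^\top\Sigma h+o_{P^\eps_\theta}(1),\qquad \Gamma_\eps\Rightarrow\mathcal N(0,\Sigma).
\]
By the H\'ajek--Le Cam theory, this property determines the optimal rates and the smallest possible asymptotic risk \cite{LY,vdV}.

The closest earlier results are qualitative. The $\Phi^4_3$ measure is singular with respect to the free field, as proved by Hairer and by Barashkov and Gubinelli \cite{BG21}; see Hairer, Kusuoka and Nagoji \cite{HKN} for a general criterion. The proof in \cite{BG21} separates the two measures by the Wick ordered fourth power of a regularized field, and our estimator of $\lambda$ is a version of that statistic. In the physics literature, B\'eny and Osborne \cite{BO,Beny} proposed to measure the distinguishability of field theories after a noisy channel and computed it around a Gaussian hypothesis. Inference for nonlinear stochastic PDEs is developed in \cite{Cia,ACP,GR}, for nonlinearities that need no renormalization. To our knowledge, neither a limit law for an estimator of the $\Phi^4_3$ coupling nor an information bound at $\lambda>0$ has been available.

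The main difficulty is that the likelihood of \eqref{model} is an integral against a measure which has no Gaussian density. For fixed $\lambda>0$ the model is not contiguous to a Gaussian one, so expansions around the free field do not apply. As in Gobet's work on diffusions \cite{Gob}, we regard the data as part of a larger Wiener space on which likelihoods can be computed, and we then show that the leading terms depend on the data only. Here the time variable is the precision of the observation. This leads to the Polchinski flow \cite{Pol}, with the covariance decomposition used by Bauerschmidt and Dagallier \cite{BD}; see \cite{BBD} for its relation to Gaussian channels. Changing measure along scales is the idea of \cite{BG21}, and approximate solutions of a flow equation are used in \cite{DGR}. We combine these tools with the infrared bound of Fr\"ohlich, Simon and Spencer \cite{FSS}, which shows that the field is small at all fine scales with high probability. The resulting approximation is uniform in the parameters, as LAN requires.

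The three parameters behave differently. The amplitude is estimable at rate $\eps^{3/2}$, the coupling at rate $\eps^{1/2}$, and the mass is not consistently estimable. The information matrix for $(\sigma,\lambda)$ is diagonal and depends on neither $\lambda$ nor $m$.

Section \ref{sec2} fixes the notation, defines the model and recalls the Polchinski flow. Section \ref{sec3} states the approximation result, the LAN theorem and its statistical consequences. All proofs are in Section \ref{sec4}.

\section{Notation and assumptions}\label{sec2}

\subsection{Notation}

We write $x\lesssim y$ if $x\le cy$ with a constant that does not depend on the lattice, the scale or $\eps$, and is uniform over compact sets of parameters. We fix $\delta=1/200$.

The functions $e_k(x)=\cos(2\pi k\cdot x)+\sin(2\pi k\cdot x)$, $k\in\Z^3$, form an orthonormal basis of $L^2(\T^3)$. We put $f_k=\la f,e_k\ra$, and $\Pi_n$ is the projection onto $\{|k|\le n\}$. For $N\in\{4,8,16,\dots\}$ let $\Lambda_N=(N^{-1}\Z/\Z)^3$, with the uniform probability measure. Integrals, $\la\cdot,\cdot\ra$, the $L^2$ norm $\|\cdot\|$, gradients and convolutions refer to this measure, and $\bar f=\int f$. The $e_k$ with $k\in(-N/2,N/2]^3$ form an orthonormal basis of $L^2(\Lambda_N)$. Through it we identify lattice functions with trigonometric polynomials.

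Let $\Delta$ be the nearest neighbour Laplacian of mesh $1/N$, or the Laplacian of $\T^3$, according to the context. The eigenvalues $a_k$ of $A=1-\Delta$ lie between $1+16|k|^2$ and $1+4\pi^2|k|^2$. For $u\ge0$ set
\[
K=K_u=\sqrt{1+u},\qquad C_u=(A+u)^{-1},\qquad G_u=C_0-C_u,\qquad g_u=G_u(0).
\]
Here $C_u(x)$ and $G_u(x)$ denote convolution kernels, and $G_u$ has eigenvalues $u/(a_k(a_k+u))$. We write $C_u^{[j]}$ for convolution with $C_u(x)^j$, and $C_u^2$ for the square of the operator. The Hermite polynomials are
\[
H_2(f;g)=f^2-g,\qquad H_3(f;g)=f^3-3gf,\qquad H_4(f;g)=f^4-6gf^2+3g^2 .
\]
At scale $u$ we abbreviate $H_j=H_j(f;g_u)$. Finally,
\[
[f]=\max_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^{1/4}},\qquad \|f\|_{(u)}=\|f\|_\infty+K_u^{-1/4}[f],\qquad \rho_u(f)=K_u^\delta+K_u^{-1/2}\|f\|_{(u)} .
\]
The norm $\|\cdot\|_{(u)}$ is nonincreasing in $u$. Convolution with a signed measure multiplies it by at most the total mass of that measure.

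\subsection{Model assumptions}

\textbf{(A1)} The parameter set $\Theta$ consists of all $(\sigma,\lambda,m)\in(0,\infty)\times[0,\infty)\times\R$ with $\lambda>0$ or $m>0$.

\medskip\noindent
\textbf{(A2)} The lattice measure is $\nu^N_{\lambda,m}(d\ph)\propto\exp(-\frac12\la\ph,A\ph\ra-U(\ph))\,d\ph$, where $U=U^1+U^2$ and
\[
U^1(\ph)=\frac\lambda4\int H_4(\ph;C_0(0)),\qquad U^2(\ph)=\frac12\Big(m-1+6\lambda^2\int C_0(x)^3dx\Big)\int\ph^2 .
\]
The measure $\nu_{\lambda,m}$ is the weak limit of $\nu^N_{\lambda,m}$ in $H^{-1}(\T^3)$ along a fixed subsequence that is common to all $(\lambda,m)$.

\medskip\noindent
These are the usual counterterms, see \cite{BFS,BD}. Proposition \ref{limit} provides such a subsequence, and our results hold for any choice of it. We denote by $P^\eps_\theta$ the law of the sequence $(Y_k)_{k\in\Z^3}$ in \eqref{model}, and by $P^{\eps,N}_\theta$ the same law when $\ph\sim\nu^N_{\lambda,m}$.

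We use one non-perturbative fact about the model. Gaussian domination \cite{FSS} holds for nearest neighbour ferromagnets on a torus of even side length, whatever the single site potential. In our normalization it states that
\begin{equation}\label{IR}
\int e^{\la f,\ph\ra}\,\nu^N_{\lambda,m}(d\ph)\le\exp\Big(\frac12\la f,(-\Delta)^{-1}f\ra\Big)\qquad\text{whenever }\bar f=0 .
\end{equation}

\subsection{Basic elements of the Polchinski flow}

Fix $N$. Let $B$ be a standard Brownian motion in $L^2(\Lambda_N)$, independent of $\ph\sim\nu^N_{\lambda,m}$, and put
\[
X_u=u\ph+B_u,\qquad \psi_u=C_uX_u .
\]
Then $\psi_u\to\ph$ as $u\to\infty$. We write $\P=\P_{\lambda,m}$ for the law of the path $\psi$, and $\P_0=\P_{0,1}$. Under $\P_0$ the conditional law of $\ph$ given $(X_v)_{v\le u}$ is $\mathcal N(\psi_u,C_u)$, and
\[
d\psi_u=C_u\,dW_u,\qquad \psi_u\sim\mathcal N(0,G_u),
\]
where $W$ is the innovation Brownian motion. Moreover $d\P/d\P_0\propto e^{-U(\ph)}$.

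The effective potential $-\log\E_0[e^{-U(\ph)}\mid\psi_u=f]$ is not explicit. We replace it by $V_u=V_u^1+V_u^2+V_u^3$, where, with $F^j_u=\nabla V^j_u$,
\begin{align*}
V^1_u(f)&=\E_0[U^1(\ph)\mid\psi_u=f],\\
V^2_u(f)&=\E_0[U^2(\ph)\mid\psi_u=f]-\tfrac12\mathrm{Var}_0[U^1(\ph)\mid\psi_u=f],\\
V^3_u(f)&=-\int_u^\infty\E_0\big[\la C_vF^1_v(\psi_v),C_vF^2_v(\psi_v)\ra\mid\psi_u=f\big]\,dv .
\end{align*}
For fixed $N$ these are polynomials in $f$ with coefficients bounded in $u$, and $V_u\to U$ as $u\to\infty$. Expanding $U^1$ in Hermite polynomials of $\ph-f$ gives
\begin{align}
F^1_u(f)&=\lambda H_3,\label{F1}\\
F^2_u(f)&=(m-1)f-\lambda^2\Big(3H_2\cdot C_uH_3+9f\cdot C_u^{[2]}H_2+6C_u^{[3]}f-6f\int C_0(x)^3dx\Big).\label{F2}
\end{align}
Under $\P_0$ the drifts of $V_u^1(\psi_u)$, $V_u^2(\psi_u)$ and $V_u^3(\psi_u)$ are $0$, $\frac12\|C_uF^1_u\|^2$ and $\la C_uF^1_u,C_uF^2_u\ra$. With $F=F^1+F^2+F^3$ we therefore have
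\begin{equation}\label{ito}
\begin{split}
dV_u(\psi_u)&=\la C_uF_u,dW_u\ra+\big(\tfrac12\|C_uF_u\|^2-\mathcal R_u\big)du,\\
\mathcal R_u&=\tfrac12\|C_u(F^2_u+F^3_u)\|^2+\la C_uF^1_u,C_uF^3_u\ra .
\end{split}
\end{equation}

\section{Main results}\label{sec3}

We begin with an explicit substitute for $\P$. Let $\mathcal G_u=\{f:\|f\|_{(u)}\le K_u^{1/2+\delta}\}$. For $s\ge1$ put $\tau=\inf\{u\ge s:\psi_u\notin\mathcal G_u\}$, and let $\Q^s=\Q^s_{\lambda,m}$ be the law of the solution of
\begin{equation}\label{sde}
d\psi_u=-\mathbf 1_{\{u<\tau\}}C_u^2F_u(\psi_u)\,du+C_u\,dW_u,\qquad u\ge s,
\end{equation}
with initial law
\[
\pi_s(df)\propto\mathbf 1_{\frac12\mathcal G_s}(f)\,e^{-V_s(f)}\,\mathcal N(0,G_s)(df).
\]

\begin{proposition}\label{approx}
Assume (A1). As laws of $(\psi_u)_{u\ge s}$,
\[
\|\P-\Q^s\|_{\TV}\lesssim K_s^{-19/20},\qquad s\ge1 .
\]
Every moment of $\bar\ph$ under $\nu^N_{\lambda,m}$ is bounded, uniformly in $N$ and locally uniformly in $(\lambda,m)$.
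\end{proposition}

The next result lets us move between the lattice and the continuum. The existence of limit points is classical, and we need the accompanying continuity statements.

\begin{proposition}\label{limit}
Assume (A1). A subsequence as in (A2) exists. For any such subsequence and every $\eps>0$, the laws $P^{\eps,N}_\theta$ converge to $P^\eps_\theta$ in total variation, the map $\theta\mapsto P^\eps_\theta$ is continuous in total variation, and $P^\eps_\theta$ is absolutely continuous with respect to the law of $\eps\xi$.
\end{proposition}

\begin{remark}[Large fields]
Perturbation theory describes the density of $\P$ only on paths that stay in the sets $\mathcal G_u$. The usual difficulty is to show that the remaining paths do not carry the mass, see for instance \cite{Ben}. Here \eqref{IR} does this for all Fourier modes except $k=0$. The zero mode is then controlled by the perturbative formula itself, applied at a scale adapted to the size of $\bar\ph$. No smallness of $\lambda$ is needed.
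\end{remark}

We now define the statistics. For $\sigma>0$ put $t=\sigma^2/\eps^2$ and let $\psi=\sigma\eps^{-2}C_tY$ be the filtered field, so that $\psi_k=\sigma Y_k/(\sigma^2+\eps^2a_k)$. Its Wick ordered quadratic and quartic energies are
\begin{equation}\label{stat}
S_1(\sigma)=\frac1\sigma\sum_{k\in\Z^3}\Big(a_k\psi_k^2-\frac t{a_k+t}\Big),\qquad S_2(\sigma)=-\frac14\int_{\T^3}H_4(\psi(x);g_t)\,dx .
\end{equation}
If $Y=\eps\xi$, the series converges almost surely and $\psi$ is continuous. By Proposition \ref{limit} the same holds under $P^\eps_\theta$. Set
\[
J=\frac{3\log(32/27)}{32\pi^3},\qquad \Gamma_\eps(\sigma,\lambda)=\begin{pmatrix}\eps^{3/2}S_1(\sigma)\\ \eps^{1/2}\big(S_2(\sigma)-J\sigma\lambda/\eps\big)\end{pmatrix}.
\]

\begin{theorem}\label{lan}
Assume (A1)--(A2). Let $\theta_\eps=(\sigma_\eps,\lambda_\eps,m_\eps)$ and
\[
\theta'_\eps=(\sigma_\eps+\eps^{3/2}h_{\eps,1},\ \lambda_\eps+\eps^{1/2}h_{\eps,2},\ m'_\eps)
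\]
be points of $\Theta$ which both converge to $\theta^0=(\sigma^0,\lambda^0,m^0)\in\Theta$, with $h_\eps\in\R^2$ bounded. Then, under $P^\eps_{\theta_\eps}$,
\[
\log\frac{dP^\eps_{\theta'_\eps}}{dP^\eps_{\theta_\eps}}=h_\eps^\top\Gamma_\eps(\sigma_\eps,\lambda_\eps)-\frac12h_\eps^\top\Sigma h_\eps+o_P(1),\qquad\Gamma_\eps(\sigma_\eps,\lambda_\eps)\Rightarrow\mathcal N(0,\Sigma),
\]
where
\[
\Sigma=\sigma^0\begin{pmatrix}1/(4\pi)&0\\0&J\end{pmatrix}.
\]
\end{theorem}

We turn to the consequences. At $\lambda^0>0$, the local asymptotic minimax theorem \cite[Chapter 8]{vdV} shows that no estimator of $(\sigma,\lambda)$ does better than the limit law $\mathcal N(0,\Sigma^{-1})$, even if $m$ is known. This bound is attained without knowledge of $m$. Define
\[
\widehat\lambda(\sigma)=\frac{\eps\,S_2(\sigma)}{J\sigma},\qquad \widetilde\sigma^2=\max\Big\{\eps,\ \frac{\sum_ka_k(a_k+\eps^{-2})^{-2}(Y_k^2-\eps^2)}{\sum_k(a_k+\eps^{-2})^{-2}}\Big\}.
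\]
Let $\sigma_*$ be a positive multiple of $\eps^{3/2}$ nearest to $\widetilde\sigma$, and put $\widehat\sigma=\sigma_*+4\pi\eps^3S_1(\sigma_*)/\sigma_*$.

\begin{theorem}\label{est}
Assume (A1)--(A2) and let $\theta_\eps\to\theta^0$ in $\Theta$. Then, under $P^\eps_{\theta_\eps}$,
\[
\Big(\eps^{-3/2}(\widehat\sigma-\sigma_\eps),\ \eps^{-1/2}\big(\widehat\lambda(\sigma_*)-\lambda_\eps\big)\Big)\Rightarrow\mathcal N(0,\Sigma^{-1}).
\]
If the amplitude is known, the same holds with $\widehat\lambda(\sigma_\eps)$ in place of $\widehat\lambda(\sigma_*)$.
\end{theorem}

Thus a constant multiple of the Wick ordered fourth power of the filtered field is efficient for $\lambda$, however strong the interaction. Since $\lambda^0=0$ is allowed, we also obtain a quantitative form of the singularity theorem of \cite{BG21,HKN}.

\begin{corollary}\label{cor}
Assume (A1)--(A2).
\begin{enumerate}
\item[(i)] Let $m>0$ and let $\lambda_\eps\ge0$ be bounded, with $\eps^{-1/2}\lambda_\eps\to v\in[0,\infty]$. If $\zeta$ is standard normal, then
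\[
\|P^\eps_{\sigma,\lambda_\eps,m}-P^\eps_{\sigma,0,m}\|_{\TV}\to\mathrm{Prob}\big(|\zeta|\le\tfrac12v\sqrt{J\sigma}\big).
\]
\item[(ii)] The laws of $\sigma\ph$ under two points of $\Theta$ are mutually singular if the pairs $(\sigma,\lambda)$ differ, and equivalent otherwise.
\end{enumerate}
\end{corollary}

The equivalence in (ii) is included to explain why $m$ cannot be estimated consistently, and we claim no novelty for it. Noiseless sampling schemes and growing volumes are not treated here.

\section{Proofs}\label{sec4}

\subsection{Preliminary results}

Except in Lemma \ref{tv}, we work on the lattice. We often use that $\int_s^\infty K_u^{-q}du\lesssim K_s^{2-q}$ for $q>2$, and that $\int_0^tK_u^{-q}du\lesssim K_t^{2-q}$ for $q<2$.

\begin{lemma}\label{kernel}
The kernel $C_u$ is nonnegative with integral $K^{-2}$, and
\begin{gather*}
\|C_uf\|_{(u)}\lesssim K^{-2}\|f\|_\infty,\qquad \partial_ug_u=\int C_u(x)^2dx\lesssim K^{-1},\qquad g_u\lesssim K,\\
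\int C_u(x)^3|x|^{1/4}dx\lesssim K^{-1/4},\qquad 0\le\int\big(C_0(x)^3-C_u(x)^3\big)dx\lesssim\log(1+K).
\end{gather*}
\end{lemma}

\begin{proof}
We have $C_u=\int_0^\infty e^{-K^2r}p_r\,dr$, where $p_r$ is the lattice heat kernel. It satisfies the standard bounds
\[
\|p_r\|_\infty\lesssim1+r^{-3/2},\qquad\int p_r(x)|x|^2dx\lesssim r,\qquad\int|p_r(x+y)-p_r(x)|dx\lesssim|y|r^{-1/2}.
\]
The third gives $\int|C_u(x+y)-C_u(x)|dx\lesssim K^{-2}\min(1,K|y|)$, and hence the first estimate. The next two follow from $\sum_k(a_k+u)^{-2}\lesssim K^{-1}$. For $\alpha\in\{0,1/4\}$, bounding $p_{r_2}$ and $p_r$ by their suprema yields
\[
\int_{0<r_1<r_2<r}\int p_{r_1}p_{r_2}p_r\,|x|^\alpha dx\,dr_1dr_2\lesssim r^{\alpha/2}(r^{-1}+r^2).
\]
Integrate in $r$ against $e^{-K^2r}$ when $\alpha=1/4$, and against $e^{-r}\min(1,3K^2r)$ when $\alpha=0$.
\end{proof}

\begin{lemma}\label{chain}
Let $u\ge1$, and let $\eta$ be a random function with $\E e^{\la f,\eta\ra}\le e^{2\la f,G_uf\ra}$ for all $f$. Then $\E\|\eta\|_{(u)}^p\lesssim K^{p(1/2+\delta/4)}$ for every fixed $p\ge1$.
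\end{lemma}

\begin{proof}
We have $G_u(0)\lesssim K$ and
\[
G_u(0)-G_u(y)\lesssim\sum_{k\neq0}K^2|k|^{-4}\min(1,|k|^2|y|^2)\lesssim K^2|y| .
\]
So $\eta(0)$ is sub-Gaussian with variance proxy $\lesssim K$, and $\eta(x+y)-\eta(x)$ is sub-Gaussian with variance proxy $\lesssim K\min(1,K|y|)$. For $2^j\le N$ let $D_j$ be the largest increment of $\eta$ between adjacent points of $\Lambda_{2^j}$. Its $L^p$ norm is $\lesssim2^{3j/p}K^{1/2}\min(1,K2^{-j})^{1/2}$. Dyadic chaining gives
\[
\|\eta\|_{(u)}\lesssim|\eta(0)|+\sum_j\big(1+(2^j/K)^{1/4}\big)D_j .
\]
For $p>12$ the right side has $L^p$ norm $\lesssim K^{1/2+3/p}$. It suffices to consider large $p$.
\end{proof}

\begin{lemma}\label{paths}
For $s\ge1$ and every fixed $p$, each of the following events has probability $1-O(K_s^{-p})$.
\begin{enumerate}
\item[(i)] Under $\P$, the event $\Omega_s$ that $\|\psi_u-\bar\psi_u\|_{(u)}\le K_u^{1/2+\delta/2}$ and $|\bar\psi_u-\frac u{1+u}\bar\ph|\le1$ for all $u\ge s$.
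\item[(ii)] For a Brownian motion $W$, the event that $\|\int_s^uC_v\,dW_v\|_{(u)}\le K_u^{1/2+\delta/2}$ for all $u\ge s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v=2^js$ and $u\in[v,2v]$. Then
\[
\psi_u-\bar\psi_u=\big(1-(u-v)C_u\big)\big[uC_v(\ph-\bar\ph)+C_v(B_u-\bar B_u)\big],
\]
and the first factor is convolution with a signed measure of mass at most $2$. Lemma \ref{chain} at scale $v$ applies to $vC_v(\ph-\bar\ph)$, by \eqref{IR}. It also applies to the Gaussian fields $C_v(B_{2v}-\bar B_{2v})$ and $\int_s^{2v}C_r\,dW_r$, whose covariances are at most $2G_v$. By Doob's inequality, the suprema over $u\in[v,2v]$ of the norms in (i) and (ii) have $L^p$ norms $\lesssim K_v^{1/2+\delta/4}$. Apply Markov's inequality with a high moment and sum over $j$. Finally, $\bar\psi_u=(u\bar\ph+\bar B_u)/(1+u)$, where $\bar B$ is a real Brownian motion.
\end{proof}

\begin{lemma}\label{force}
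For $u\ge1$ and $j=1,2,3$,
\[
\|F^j_u(f)\|_\infty\lesssim K^{5/2-j}\rho_u(f)^{2j+1}.
\]
The same bounds hold for the derivatives in $\lambda$ and $m$. They hold with an additional factor $\lambda$ for $F^2_u(f)-(m-1)f$ and for $F^3_u$.
\end{lemma}

\begin{proof}
Write $\rho=\rho_u(f)$. Since $\|H_j\|_\infty\lesssim K^{j/2}\rho^j$, Lemma \ref{kernel} bounds \eqref{F1} and all terms of \eqref{F2} but the last two. For those,
\[
\Big\|C_u^{[3]}f-f\int C_0(x)^3dx\Big\|_\infty\lesssim K^{-1/4}[f]+\log(1+K)\|f\|_\infty\lesssim K^\delta\|f\|_{(u)} .
\]
Differentiating \eqref{F1} and \eqref{F2} in a direction $f'$ gives in the same way
\[
\|DF^1_u(f)f'\|_\infty\lesssim K\rho^2\|f'\|_\infty,\qquad\|DF^2_u(f)f'\|_\infty\lesssim\rho^4\|f'\|_{(u)} .
\]
Now
\[
F^3_u(f)=-\int_u^\infty\E\big[\big(DF^1_v\,C_v^2F^2_v+DF^2_v\,C_v^2F^1_v\big)(f+\zeta_v)\big]dv,\qquad\zeta_v\sim\mathcal N(0,C_u-C_v).
\]
The integrand has supremum norm $\lesssim K_v^{-5/2}\E\rho_v(f+\zeta_v)^7$. As $C_u-C_v\le G_v$, Lemma \ref{chain} bounds this by a multiple of $K_v^{-5/2}(K_v^{7\delta}+\rho^7)$, which integrates to the claim. The last two assertions hold because $F^1$, $F^2$ and $F^3$ are combinations of $\lambda$, of $m-1$ and $\lambda^2$, and of $\lambda(m-1)$ and $\lambda^3$, respectively, with coefficients that obey the same bounds.
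\end{proof}

In particular, on $\mathcal G_u$,
\begin{equation}\label{good}
\|C_u^2F_u\|_{(u)}\lesssim K^{-5/2+3\delta},\qquad\|C_u(F^2_u+F^3_u)\|_\infty\lesssim K^{-3/2+5\delta},\qquad|\mathcal R_u|\lesssim K^{-3+10\delta}.
\end{equation}

The next lemma is a law of large numbers for polynomials of size $K^q$. Its error is smaller than $K^{q-1/2}$ by a power of $K$, which we need in order to centre $S_1$ and $S_2$.

\begin{lemma}\label{lln}
Let $u\ge1$, $\ell\ge1$ and $\psi^0\sim\mathcal N(0,G_u)$. Let $\Psi$ be an even polynomial on $L^2(\Lambda_N)$ such that, for some $q\in\R$ and all $f,f'$,
\[
\|\nabla\Psi(f)\|_\infty\lesssim K^{q-1/2}\rho_u(f)^5,\qquad\|\nabla^2\Psi(f)f'\|_\infty\lesssim K^{q-1}\rho_u(f)^4\|f'\|_\infty .
\]
Then
\[
\E\sup_{\|D\|_{(0)}\le\ell}\big|\Psi(\psi^0+D)-\E\Psi(\psi^0)\big|\lesssim\ell^6K^{q-8/15}.
\]
\end{lemma}

\begin{proof}
Put $\eta=\nabla\Psi(\psi^0)$ and $n=K^{1/4}$. By Lemma \ref{chain}, $\E\|\eta\|^2\lesssim K^{2q-1+10\delta}$. The gradient is odd, so $\E\eta=0$. Since $G_u\le1$, the Gaussian Poincar\'e inequality gives
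\[
\E\eta_k^2\le\E\|\nabla^2\Psi(\psi^0)e_k\|^2\lesssim K^{2q-2+8\delta},\qquad\text{hence}\qquad\E\|\Pi_n\eta\|^2\lesssim K^{2q-5/4+8\delta}.
\]
Consequently $\gamma=\|\Pi_n\eta\|+n^{-1/4}\|\eta\|$ has $L^2$ norm $\lesssim K^{q-8/15}$. Another application of the Poincar\'e inequality gives $\mathrm{Var}\,\Psi(\psi^0)\le\E\la\eta,G_u\eta\ra\le\E\gamma^2$. Next,
\[
\|D-\Pi_nD\|\lesssim\|D-e^{\Delta/n^2}D\|\lesssim n^{-1/4}[D],
\]
so $|\la\eta,D\ra|\lesssim\ell\gamma$. The second order Taylor remainder is $\lesssim K^{q-1}(\rho_u(\psi^0)+\ell)^4\ell^2$, and its expectation is $\lesssim\ell^6K^{q-1+4\delta}$.
\end{proof}

\begin{lemma}\label{tv}
Let $\mu_j\to\mu$ weakly on $H^{-1}(\T^3)$. Suppose that for some $c$,
\[
\int e^{\la f,\ph\ra}\mu_j(d\ph)\le\exp\Big(c\sum_kf_k^2/a_k\Big)
\]
for all $j$ and all trigonometric polynomials $f$ with $\bar f=0$. Then the law of $\ph+\xi$ under $\mu_j$ converges in total variation to its law under $\mu$, and all these laws are absolutely continuous with respect to the law of $\xi$.
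\end{lemma}

\begin{proof}
The bound passes to $\mu$. Let $\ph,\ph'$ be independent, both with law $\mu_j$ or both with law $\mu$, and put $O_{n,n'}=\sum_{n<|k|\le n'}\ph_k\ph'_k$. Apply the bound to $\ph$, write the resulting exponential of a quadratic form in $\ph'$ as a Gaussian average, and apply the bound to $\ph'$. For $n\ge n_0(c)$ this gives
\[
\E e^{2O_{n,n'}}\le\omega_n:=\prod_{|k|>n}(1-16c^2a_k^{-2})^{-1/2},
\]
and $\omega_n\to1$ because $\sum_ka_k^{-2}<\infty$. Since $\E O_{n,n'}\ge0$, Jensen's inequality yields $\E(e^{O_{n,n'}}-1)^2\le\omega_n-1$.

Let $\chi(\ph)=\mathbf 1\{\|\Pi_{n_0}\ph\|\le M\}$ and
\[
p_n(y)=\E\big[\chi(\ph)\exp\big(\la\Pi_n\ph,y\ra-\tfrac12\|\Pi_n\ph\|^2\big)\big].
\]
Then $(p_n(\xi))_{n\ge n_0}$ is a martingale, and
\[
\E(p_{n'}(\xi)-p_n(\xi))^2=\E\big[\chi(\ph)\chi(\ph')e^{\la\Pi_n\ph,\Pi_n\ph'\ra}(e^{O_{n,n'}}-1)\big]\le e^{M^2}\sqrt{\omega_{n_0}(\omega_n-1)} .
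\]
Its $L^2$ limit is the density of $\ph+\xi$ on the event $\{\chi(\ph)=1\}$. By tightness, this event has probability close to one for large $M$, uniformly in $j$. Hence the law of $\Pi_n\ph+\xi$ converges to that of $\ph+\xi$ in total variation, uniformly in $j$. For fixed $n$ the assertions follow from Scheff\'e's lemma.
\end{proof}

\subsection{Proof of Proposition \ref{approx}}

We may assume that $s$ is large.

\subsubsection{The change of measure}

Let $E_s=\{\psi_s\in\frac12\mathcal G_s,\ \tau=\infty\}$. By \eqref{good}, the drift in \eqref{sde} accumulated over $[s,u]$ has $\|\cdot\|_{(u)}$ norm $\lesssim K_s^{-1/2+3\delta}$. Together with Lemma \ref{paths}(ii), this shows that
\begin{equation}\label{stay}
\Q^s\Big(\|\psi_u\|_{(u)}\le\tfrac34K_u^{1/2+\delta}\text{ for all }u\ge s\Big)\ge1-O(K_s^{-1}).
\end{equation}
In particular, $\Q^s(E_s)\ge1-O(K_s^{-1})$.

For fixed $N$, the path $\psi$ is almost surely bounded under both $\P_0$ and $\Q^s$. Hence $\int_s^\infty\|C_uF_u\|^2du<\infty$ under both laws, and Girsanov's theorem applies on $[s,\infty)$:
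\[
\frac{d\Q^s}{d\P_0}\propto\mathbf 1_{\frac12\mathcal G_s}(\psi_s)\exp\Big(-V_s(\psi_s)-\int_s^\tau\la C_uF_u,dW_u\ra-\frac12\int_s^\tau\|C_uF_u\|^2du\Big).
\]
We integrate \eqref{ito} over $[s,\infty)$ and recall that $d\P/d\P_0\propto e^{-U(\ph)}$. With a deterministic constant $\kappa$, and by \eqref{good}, we obtain
\begin{equation}\label{ratio}
\frac{d\P}{d\Q^s}=\kappa\exp\Big(\int_s^\infty\mathcal R_u\,du\Big)=\kappa\big(1+O(K_s^{-19/20})\big)\qquad\text{on }E_s .
\end{equation}
Since $\P(E_s)\le1$, it follows that $\kappa\lesssim1$. We do not yet know that $\P(E_s)$ is close to one.

\subsubsection{The zero mode}

Let $b$ be large and choose $s$ so that $K^{1/2+\delta}=8b$, where $K=K_s$. Define
\[
\mathcal A=\big\{f:\ \|f-\bar f\|_{(s)}\le K^{1/2+\delta/2},\ b/2\le\bar f\le3b\big\}.
\]
On $\Omega_s\cap\{b\le\bar\ph\le2b\}$ we have $\psi_s\in\mathcal A$, and $E_s$ occurs. By \eqref{ratio} and Lemma \ref{paths}(i),
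\begin{equation}\label{tail}
\P(b\le\bar\ph\le2b)\lesssim\pi_s(\mathcal A)+b^{-p}\qquad\text{for every fixed }p .
\end{equation}
Write $f=w+z$ with $z=\bar f$, and fix $w$ with $\|w\|_{(s)}\le K^{1/2+\delta/2}$. Then $w+z\in\frac12\mathcal G_s$ for $z\in[0,3b]$. On this interval the conditional density of $z$ under $\pi_s$ is proportional to $e^{-\Phi(z)}$, where
\[
\Phi'(z)=\frac{1+s}s\,z+\int F_s(w+z).
\]
Since $\bar w=0$,
\[
\int F^1_s(w+z)=\lambda\Big(z^3+3z\int w^2+\int w^3-3g_sz\Big)\ge\lambda\big(z^3-O(K^{3/2+3\delta/2})\big).
\]
By Lemma \ref{force}, $\int(F^2_s+F^3_s)(w+z)=(m-1)z+\lambda\,O(K^{1/2+5\delta})$. As $b^3\asymp K^{3/2+3\delta}$, we obtain
\[
\Phi'(z)\ge mz+\lambda\big(z^3-o(b^3)\big),\qquad0\le z\le3b .
\]
Therefore, for $z\in[b/2,3b]$ and $z'\in[0,1]$,
\[
\Phi(z)-\Phi(z')\ge\tfrac m2(z^2-z'^2)+\tfrac\lambda{100}b^4\ge cb^2 .
\]
The last inequality holds for large $b$, because $\max(\lambda,m)$ is bounded away from zero on compact subsets of $\Theta$. Thus $\pi_s(\mathcal A)\le3be^{-cb^2}$. By \eqref{tail} and the symmetry $\ph\mapsto-\ph$, all moments of $\bar\ph$ are bounded.

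\subsubsection{Conclusion}

For large $s$, the event $E_s$ contains $\Omega_s\cap\{|\bar\ph|\le K_s^{1/2}\}$. Hence $\P(E_s)\ge1-O(K_s^{-1})$. Now \eqref{stay} and \eqref{ratio} give
\begin{equation}\label{kappa}
\kappa=1+O(K_s^{-19/20}),
\end{equation}
and the total variation bound follows.\qed

\subsection{Proof of Proposition \ref{limit}}

By \eqref{IR} and Proposition \ref{approx},
\begin{equation}\label{second}
\E\ph_k^2\lesssim1/a_k .
\end{equation}
So the measures $\nu^N_{\lambda,m}$ have bounded second moments in $H^{-3/4}$ and are tight in $H^{-1}$. The $k$th coefficient of $\psi_s-\ph$ is $(B_{s,k}-a_k\ph_k)/(a_k+s)$. Hence $\E\|\psi_s-\ph\|^2_{H^{-1}}\lesssim K_s^{-1}$.

By Lemma \ref{force}, the derivatives of $V_s(f)-V_s(0)$ in $\lambda$ and $m$ are $\lesssim K_s^3$ on $\mathcal G_s$. By Proposition \ref{approx}, the laws of $\psi_s$ under $(\lambda,m)$ and $(\lambda',m')$ are therefore at total variation distance
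\[
\lesssim K_s^{-19/20}+K_s^3\big(|\lambda-\lambda'|+|m-m'|\big).
\]
Thus the maps $(\lambda,m)\mapsto\nu^N_{\lambda,m}$ are locally equicontinuous for the bounded Lipschitz metric on $H^{-1}$. The Arzel\`a--Ascoli theorem gives a common convergent subsequence, and any pointwise limit is weakly continuous. The remaining claims follow from \eqref{IR} and Lemma \ref{tv}, applied to the laws of $\sigma\ph/\eps$.\qed

\subsection{Proof of Theorem \ref{lan}}

We drop the index $\eps$ from the parameters and from $h$, and we write $\theta'=(\sigma',\lambda',m')$. Passing to subsequences, we may assume that $h$ converges.

\subsubsection{Reduction to the lattice}\label{red}

For each fixed $r>0$, Proposition \ref{limit} shows that the laws of the observation at noise level $r^{-1/2}$ under $\theta$ and $\theta'$ are at total variation distance $o(1)$. Hence there is $r_0=r_0(\eps)\to\infty$, with $r_0\le\log(1/\eps)$, such that this still holds for $r=r_0$. Put
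\[
s=\sigma^2r_0,\qquad t=\sigma^2/\eps^2 .
\]

For fixed $\eps$, the lattice analogues of the statistics \eqref{stat} converge in probability to them as $N\to\infty$. Indeed, by absolute continuity it suffices to take $Y=\eps\xi$. For $S_1$ the claim is then dominated convergence in $L^2$. For $S_2$, the lattice field $\psi$ approaches the continuous one in every $L^p(\Omega)$, uniformly over $x\in\Lambda_N$, and Riemann sums converge. The constants $I_1,I_2$ in \eqref{I} below converge as well.

We can thus choose $N=N(\eps)$ so large that all the following errors are $o(1)$: those in the statistics, those in $I_1$ and $I_2$, and the total variation errors at $\theta$ and $\theta'$ for the noise levels $\eps$ and $r_0^{-1/2}$. From now on we work on this lattice.

\subsubsection{The likelihood ratio}

The process $Z_r=\sigma^{-1}X_{\sigma^2r}$ equals $r\sigma\ph$ plus a standard Brownian motion. So $Y=\eps^2Z_{\eps^{-2}}$, and the filtered field in \eqref{stat} is $\psi_t$. Let $Q$ and $Q'$ be the laws of $(Z_r)_{r_0\le r\le\eps^{-2}}$ induced by $\Q^s_{\lambda,m}$ and by $\Q^{\sigma'^2r_0}_{\lambda',m'}$, with amplitudes $\sigma$ and $\sigma'$. By Proposition \ref{approx} they are within $o(1)$ of the true laws in total variation. By the choice of $r_0$, we may give $Q'$ the initial law of $Q$ at a further cost $o(1)$.

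Write $u=\sigma^2r$ and $u'=\sigma'^2r$. Under $Q$ we have $\psi_u=\sigma C_uZ_r$ and
\[
dZ_r=\sigma\big(\psi_u-\mathbf 1_{\{u<\tau\}}C_uF_u(\psi_u)\big)dr+\sigma^{-1}dW_u .
\]
The drift under $Q'$ is the same expression at $\theta'$, with
\[
\psi'=\sigma'C_{u'}Z_r=\frac{\sigma'}\sigma\big(1-(u'-u)C_{u'}\big)\psi_u
\]
in place of $\psi_u$. Both drifts are linear plus bounded, so Girsanov's theorem applies.

We have $|u'-u|\lesssim\eps^{3/2}u$, and therefore $\|\psi'-\psi_u\|_{(u)}\lesssim\eps^{3/2}\|\psi_u\|_{(u)}$. On the event in \eqref{stay}, which we assume from now on, neither drift is ever stopped. Define
\[
v^1_u(f)=\frac2\sigma AC_uf,\qquad v^2_u(f)=-C_uH_3(f;g_u),\qquad M^j=\int_s^t\la v^j_u(\psi_u),dW_u\ra .
\]
The operator $AC_u=1-uC_u$ has norm at most $2$ on $L^\infty$. By the resolvent identity and Lemma \ref{kernel}, we have in supremum norm
\begin{align*}
\sigma'\psi'-\sigma\psi_u=\frac{\sigma'^2-\sigma^2}\sigma AC_{u'}\psi_u&=\sigma\eps^{3/2}h_1v^1_u+O(\eps^3K_u^{1/2+\delta}),\\
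\sigma\lambda C_uH_3(\psi_u;g_u)-\sigma'\lambda'C_{u'}H_3(\psi';g_{u'})&=\sigma\eps^{1/2}h_2v^2_u+O(\eps^{3/2}K_u^{-1/2+3\delta}).
\end{align*}
By \eqref{good}, the terms $F^2$ and $F^3$ contribute $O(K_u^{-3/2+5\delta})$ to either drift. The squares of these three errors have integral over $[r_0,\eps^{-2}]$ of order at most
\[
\eps^{3-2\delta}+\eps^{2-6\delta}+K_s^{-19/20}\to0 .
\]
Set $M=(\eps^{3/2}M^1,\eps^{1/2}M^2)^\top$. Provided that the bracket $\la M\ra$ is tight, which we show next, we conclude that
\begin{equation}\label{gir}
\log\frac{dQ'}{dQ}=h^\top M-\frac12h^\top\la M\ra h+o_Q(1).
\end{equation}

\subsubsection{The brackets}\label{brackets}

Let $\psi^0_s\sim\mathcal N(0,G_s)$ be independent of everything else, and put $\psi^0_u=\psi^0_s+\int_s^uC_v\,dW_v$. Then $\psi^0_u\sim\mathcal N(0,G_u)$. By \eqref{good} and Lemma \ref{chain}, with probability tending to one,
\[
\sup_{u\ge s}\|\psi_u-\psi^0_u\|_{(0)}\lesssim K_s^{3/4+\delta}+\int_s^\infty K_v^{-9/4+3\delta}dv\lesssim K_s .
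\]
For small $\eps$ the left side is thus at most $\ell=\log(1/\eps)$.

By Lemma \ref{kernel}, the even polynomial $\la v^i_u,v^j_u\ra$ satisfies the hypotheses of Lemma \ref{lln} with $q=3-i-j$. Integrating that lemma over $u$ gives
\begin{equation}\label{br}
\la M^i,M^j\ra=\int_s^t\E\la v^i_u(\psi^0_u),v^j_u(\psi^0_u)\ra\,du+O_Q\big(\ell^6\eps^{-q-22/15}\big).
\end{equation}
For $i\ne j$ the expectation vanishes, since the first and third Wiener chaoses are orthogonal. For $i=j$ consider
\[
S^1_u(f)=\sigma^{-1}\big(\la f,Af\ra-\mathrm{tr}(AG_u)\big),\qquad S^2_u(f)=-\frac14\int H_4(f;g_u).
\]
Then $S^j_t(\psi_t)=S_j(\sigma)$ and $C_u\nabla S^j_u=v^j_u$. Moreover, $S^j_u(\psi_u)$ is a $\P_0$-martingale starting from $0$. The integral in \eqref{br} therefore equals $I_j(t)-I_j(s)$, where $I_j(u)=\mathrm{Var}_0S^j_u(\psi_u)$. Explicitly,
\begin{equation}\label{I}
I_1(t)=\frac2{\sigma^2}\sum_k\frac{t^2}{(a_k+t)^2},\qquad I_2(t)=\frac32\int G_t(x)^4dx,
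\end{equation}
and $I_j(s)\lesssim K_s^3$.

By Section \ref{red} we may evaluate \eqref{I} in the continuum. There $\sum_k(a_k+t)^{-2}\sim(8\pi\sqrt t)^{-1}$, so $I_1(t)\sim\sigma/(4\pi\eps^3)$. Periodizing the Yukawa kernel gives
\[
G_t(x)=\frac{1-e^{-K_t|x|}}{4\pi|x|}+O(1),\qquad x\in[-\tfrac12,\tfrac12]^3 .
\]
Hence
\[
I_2(t)=\frac{3K_t}{2(4\pi)^3}\int_0^\infty\frac{(1-e^{-r})^4}{r^2}dr+O(\log K_t)=\frac{J\sigma}\eps+O(\ell),
\]
because the integral equals $\sum_{j=1}^4(-1)^j\binom4j\,j\log j=4\log(32/27)$. As $22/15<3/2$, we have proved that
\begin{equation}\label{br2}
\la M^1\ra=\frac\sigma{4\pi\eps^3}+o_Q(\eps^{-3}),\qquad\la M^1,M^2\ra=o_Q(\eps^{-3/2}),\qquad\la M^2\ra=\frac{J\sigma}\eps+o_Q(\eps^{-1/2}).
\end{equation}
In particular $\la M\ra\to\Sigma$ in probability. The central limit theorem for continuous martingales gives $M\Rightarrow\mathcal N(0,\Sigma)$.

\subsubsection{The central sequence}\label{central}

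We now show that $M$ is asymptotically a function of $Y$. Since $C_uF^1_u=-\lambda v^2_u$, It\^o's formula and \eqref{sde} give
\[
S_j(\sigma)=S^j_s(\psi_s)+M^j+\lambda\la M^j,M^2\ra-\int_s^t\la v^j_u,C_u(F^2_u+F^3_u)\ra\,du .
\]
By \eqref{good}, the last integral is $O(\eps^{-1-6\delta})$ for $j=1$ and $O(\eps^{-8\delta})$ for $j=2$. Also $|S^2_s(\psi_s)|\lesssim K_s^3$ on $\mathcal G_s$. To bound $S^1_s(\psi_s)$ we may work under $\P$, where
\[
\sigma S^1_s(\psi_s)=\sum_k\frac{a_k}{(a_k+s)^2}\Big[s^2\Big(\ph_k^2-\frac1{a_k}\Big)+\big(2s\ph_kB_{s,k}+B_{s,k}^2-s\big)\Big].
\]
By \eqref{second}, the terms in the first parenthesis contribute $O(K_s^3)$ in $L^1$. Those in the second are centred and orthogonal, and contribute $O(K_s^{3/2})$ in $L^2$. Since $K_s^2\lesssim\ell$, it follows from \eqref{br2} that
\[
\Gamma_\eps(\sigma,\lambda)=M+o_Q(1).
\]

Put $\mathcal L=h^\top\Gamma_\eps(\sigma,\lambda)-\frac12h^\top\Sigma h$, which is a function of $Y$. By \eqref{gir}, $\log(dQ'/dQ)=\mathcal L+o_Q(1)$. The limit law of $\mathcal L$ is normal with mean equal to minus half its variance, so $e^{\mathcal L}$ converges in law to a variable of mean one. Hence
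\[
\lim_{c\to\infty}\limsup_{\eps\to0}\big\|Q'-\min(e^{\mathcal L},c)\,Q\big\|_{\TV}=0 .
\]
This relation is preserved when we pass to the laws of $Y$ and change both measures by $o(1)$ in total variation. It therefore holds for $P^\eps_{\theta'}$ and $P^\eps_\theta$. As $\mathcal L$ is tight, it implies $\log(dP^\eps_{\theta'}/dP^\eps_\theta)=\mathcal L+o_P(1)$. The convergence $\Gamma_\eps\Rightarrow\mathcal N(0,\Sigma)$ transfers from $Q$ to $P^\eps_\theta$ in the same way.\qed

\subsection{Proof of Theorem \ref{est}}

We keep the preceding notation, and first show that $\widetilde\sigma-\sigma=O_P(\eps^{3/2})$. Let
\[
L=\big(1+(t-\eps^{-2})C_{\eps^{-2}}\big)^2 .
\]
This is a convolution operator with eigenvalues $(a_k+t)^2/(a_k+\eps^{-2})^2$ and with bounded norm on $L^\infty$. Define $S^L_u(f)=\sigma^{-1}(\la f,ALf\ra-\mathrm{tr}(ALG_u))$. The ratio in the definition of $\widetilde\sigma^2$ equals
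\[
\sigma^2+\frac{\eps^4\,S^L_t(\psi_t)}{\sigma\sum_k(a_k+\eps^{-2})^{-2}},
\]
and the denominator is of order $\eps$. The arguments for $S^1$ in Sections \ref{red}, \ref{brackets} and \ref{central} apply to $S^L$, with $Lv^1_u$ in place of $v^1_u$. The martingale part has bracket $O_Q(\eps^{-3})$. Its bracket with $M^2$ is $o_Q(\eps^{-3/2})$, by Lemma \ref{lln} with $q=0$. The other terms obey the same bounds as before. Thus $S^L_t(\psi_t)=O_P(\eps^{-3/2})$, which proves the claim.

The rest is Le Cam's discretization argument \cite{LY}. Let $\sigma'=\sigma+\eps^{3/2}h_1$ be deterministic with $h_1$ bounded, and put $h=(h_1,0)^\top$ and $\theta'=(\sigma',\lambda,m)$. Let $\theta''$ be obtained from $\theta'$ by the local shift $(1,0)$ or $(0,1)$. Apply Theorem \ref{lan} to the pairs $(\theta,\theta')$, $(\theta',\theta'')$ and $(\theta,\theta'')$. By contiguity and the chain rule for likelihood ratios,
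\begin{equation}\label{lin}
\Gamma_\eps(\sigma',\lambda)=\Gamma_\eps(\sigma,\lambda)-\Sigma h+o_P(1).
\end{equation}
Within distance $c\eps^{3/2}$ of $\sigma$, the statistic $\sigma_*$ takes at most $2c+1$ values. So \eqref{lin} also holds with $\sigma'=\sigma_*$. Therefore
\begin{align*}
\begin{pmatrix}\eps^{-3/2}(\widehat\sigma-\sigma)\\ \eps^{-1/2}(\widehat\lambda(\sigma_*)-\lambda)\end{pmatrix}&=\begin{pmatrix}\eps^{-3/2}(\sigma_*-\sigma)\\0\end{pmatrix}+\frac{\sigma^0}{\sigma_*}\Sigma^{-1}\Gamma_\eps(\sigma_*,\lambda)\\
&=\Sigma^{-1}\Gamma_\eps(\sigma,\lambda)+o_P(1).
\end{align*}
For known amplitude, $\eps^{-1/2}(\widehat\lambda(\sigma)-\lambda)$ is exactly the second coordinate of $\Gamma_\eps(\sigma,\lambda)$ divided by $J\sigma$.\qed

\subsection{Proof of Corollary \ref{cor}}

(i) For finite $v$, Theorem \ref{lan} shows that the log-likelihood ratio converges in law to $\mathcal N(-a/2,a)$ with $a=v^2J\sigma$. This gives the stated limit. For $v=\infty$, the error $\eps^{-1/2}(\widehat\lambda(\sigma)-\lambda)$ is tight under both hypotheses by Theorem \ref{est}. The test $\{\widehat\lambda(\sigma)>\lambda_\eps/2\}$ is therefore consistent.

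(ii) If the pairs $(\sigma,\lambda)$ differ, Theorem \ref{est} implies that $\|P^\eps_\theta-P^\eps_{\theta'}\|_{\TV}\to1$. Adding independent noise cannot increase total variation distance, so the laws of $\sigma\ph$ are singular.

Now let only the masses differ, and mark the objects for $m'$ with a prime. Fix a large $s$. The ratio $d\pi'_s/d\pi_s$ is bounded uniformly in $N$. The two drifts in \eqref{sde} differ only through $F^2+F^3$. By \eqref{good}, the relative entropy of $\Q'^s$ with respect to $\Q^s$ is therefore at most a constant $c_s$ that does not depend on $N$.

Let $\mathcal B$ be an event determined by $\ph$. By \eqref{ratio} and \eqref{kappa}, $\Q^s(\mathcal B\cap E_s)\le2\P(\mathcal B)$. The entropy inequality and Proposition \ref{approx} give, if $\P(\mathcal B)<1/2$,
\[
\P'(\mathcal B)\le O(K_s^{-19/20})+\frac{c_s+\log2}{-\log(2\P(\mathcal B))}.
\]
So for every $\eta>0$ there is $c_\eta$ such that $\nu^N_{\lambda,m'}(\mathcal B)\le\eta+c_\eta\nu^N_{\lambda,m}(\mathcal B)$ for all $N$ and $\mathcal B$. Integrating over level sets extends this inequality to continuous functions with values in $[0,1]$. It then passes to the weak limit, and to Borel sets by regularity. Hence $\nu_{\lambda,m'}\ll\nu_{\lambda,m}$, and the converse follows by symmetry.\qed

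\end{document}
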